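\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exa}[lem]{Example}
\newtheorem*{maintheo}{Theorem \ref{theo:main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathds{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Orth}{O}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rpolar}{rpolar}

\title{Optimality of the relaxed polar factors\\ by a pairing of singular values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

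\begin{abstract}
Let $D$ be a diagonal matrix with distinct positive entries. Borisov, Fischle
and Neff found all rotations $R\in\SO(n)$ minimizing the Cosserat shear-stretch
energy
\[
  W(R\,;D)=\norm{\sym(RD-\id)}^2
\]
by classifying its critical points and comparing their energies. We give a
short, self-contained proof of their theorem in which critical points do not
occur. The energy is the squared distance from $D$ to a matrix $R^T(\id+A)$ with
$A$ skew-symmetric. The singular values of such a matrix are at least one and
come in equal pairs. This yields a sharp lower bound, and the case of equality
yields all minimizers. As a supplement, the same representation shows that
every local minimizer is global, in every dimension.
\end{abstract}

{\small
\noindent\textbf{Keywords:} Cosserat theory, relaxed polar factors, Grioli's
theorem, singular values, skew-symmetric matrices, matrix nearness problems.

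\noindent\textbf{AMS subject classification:} 15A18, 15A45, 15B10, 74A35, 74G65.

\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

\subsection{The problem}

For a real square matrix $X$, let $\sym X=\frac12(X+X^T)$ and
$\skw X=\frac12(X-X^T)$, and let $\norm{X}^2=\tr(X^TX)$. The identity matrix is
$\id$, and $\Skew(n)$ is the space of real skew-symmetric $n\times n$ matrices.
This note deals with the following question.

\begin{prob}\label{prob:opt}
Given $D=\diag(d_1,\ldots,d_n)$ with $d_1\geq\ldots\geq d_n>0$, find the least
value $W^{\rm red}(D)$ of
\begin{equation}
  W(R\,;D):=\norm{\sym(RD-\id)}^2,\qquad R\in\SO(n),
\end{equation}
and the set $\rpolar(D)$ of rotations attaining it, called the relaxed polar
factors of $D$.
\end{prob}

\subsection{Previous results}

Without the symmetrization, the only minimizer is $R=\id$, a fact which goes
back to Grioli~\cite{Grioli}. Fischle and Neff solved Problem~\ref{prob:opt} for
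$n=2$ in~\cite{FN1}. For $n=3$ they derived formulae by computer algebra and
tested them numerically~\cite{FN2}; see also the survey~\cite{FN3}. The solution
in all dimensions is due to Borisov, Fischle and Neff~\cite[Thm.~5.10]{BFN}.
Writing
\[
  G(\alpha):=\begin{pmatrix}\cos\alpha&-\sin\alpha\\
                            \sin\alpha&\phantom{-}\cos\alpha\end{pmatrix},
\]
we shall prove their result in the following explicit form.

\begin{maintheo}
Assume $d_1>\ldots>d_n>0$. Let $k$ be the largest index with
$d_{2k-1}+d_{2k}>2$, and $k=0$ if there is none. Then $\rpolar(D)$ consists
exactly of the $2^k$ rotations
\begin{equation}\label{eq:minimizers}
  R=\diag\bigl(G(\alpha_1),\ldots,G(\alpha_k),\id_{n-2k}\bigr),
  \qquad \cos\alpha_j=\frac{2}{d_{2j-1}+d_{2j}},
\end{equation}
and
\begin{equation}\label{eq:minimum}
  W^{\rm red}(D)=\frac12\sum_{j=1}^k(d_{2j-1}-d_{2j})^2
                 +\sum_{i=2k+1}^n(d_i-1)^2 .
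\end{equation}
\end{maintheo}

In~\cite{BFN}, a critical point is labeled by the partition of $\{1,\ldots,n\}$
into the index sets of its diagonal blocks, and the theorem says that every
global minimizer has the label
$\{1,2\}\sqcup\ldots\sqcup\{2k-1,2k\}\sqcup\{2k+1\}\sqcup\ldots\sqcup\{n\}$.
This is the block structure in~\eqref{eq:minimizers}.

The same authors treated the minimization over $\Orth(n)$ by a similar
method~\cite{NFB}. Birtea, Ca\c{s}u and Com\u{a}nescu~\cite{BCC} recovered the
cases $n=2,3$ by listing all critical points. By computing the Hessians, they
also showed that local minimizers are global in these two dimensions.

\subsection{Solution strategy and state of the art}

The proof in~\cite{BFN} has four stages. The Euler--Lagrange equation is
rewritten as the symmetry of $(RD-\id)^2$. An orthogonal normal form is
constructed for all matrices with symmetric square. The resulting subproblems on
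$\Orth(1)$ and $\Orth(2)$ are solved. Finally, the critical values are compared
by rearranging partitions. The proofs for general $n$ that we know of all
proceed through such a normal form.

None of these stages is needed here. We observe instead that
\[
  W(R\,;D)=\norm{D-M}^2\qquad\text{for}\qquad M=R^T\bigl(\id+\skw(RD)\bigr).
\]
The singular values of $M$ are at least one and come in equal pairs. So the best
that $M$ can do is to approximate each pair $d_{2j-1},d_{2j}$ by a single number
$s\geq1$. The optimal $s$ is their mean if the mean exceeds one, and $s=1$
otherwise. This accounts for both the consecutive pairs and the threshold $2$ in
the theorem.

The passage from matrices to singular values is the classical inequality of von
Neumann~\cite{vN} and Mirsky~\cite{Mirsky}. We include its standard proof, by Ky
Fan's partial sums~\cite{Fan}, because a few lines give the case of equality as
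well. Its use for distances to orthogonally invariant sets of matrices is well
established; see~\cite[Sec.~3]{DLT} and~\cite[Sec.~3]{NP}. The closest precedent
known to us is in computer vision: the nearest essential matrix, i.e., the
nearest product of a rotation and a skew-symmetric $3\times3$ matrix, is found
by averaging the two largest singular values and discarding the
third~\cite{HZ}. Our contribution is to recognize Problem~\ref{prob:opt} as a
problem of this kind. We take for granted only textbook linear algebra, namely
the singular value decomposition and the fact that a real skew-symmetric matrix
has purely imaginary eigenvalues.

\subsection{Background in Cosserat mechanics}

A Cosserat medium carries a microrotation $\overline R\in\SO(n)$ in addition to
the deformation gradient $F\in\GL^+(n)$. The two are coupled by the energy
density
\[
  \mu\,\norm{\sym(\overline R^TF-\id)}^2+\mu_c\,\norm{\skw(\overline R^TF-\id)}^2 .
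\]
For $\mu>\mu_c\geq0$, the search for the optimal microrotations reduces to
Problem~\ref{prob:opt}, with the singular values of $\frac{\mu-\mu_c}{\mu}F$ as
the $d_i$; see~\cite{FN1,FN2}. The rotation $R$ then measures the deviation of
$\overline R$ from the polar factor of $F$. This interpretation plays no role in
the proofs.

\medskip
\emph{Section~\ref{sec:distance} contains three short lemmas, and
Section~\ref{sec:global} deduces the theorem from them. These two sections form
the entire proof. Section~\ref{sec:local} is a supplement on local minimizers,
and Section~\ref{sec:remarks} closes the note.}

\section{A representation of the energy as a squared distance}
\label{sec:distance}

We begin by trading the symmetrization for a skew-symmetric variable.

\begin{lem}[Distance formula]\label{lem:distance}
For all $R\in\SO(n)$ and $A\in\Skew(n)$,
\begin{equation}\label{eq:distance}
  \norm{D-R^T(\id+A)}^2=W(R\,;D)+\norm{\skw(RD)-A}^2 .
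\end{equation}
\end{lem}

\begin{proof}
The left side equals $\norm{RD-\id-A}^2$. Now use
$\norm{X}^2=\norm{\sym X}^2+\norm{\skw X}^2$.
\end{proof}

The matrices compared with $D$ in~\eqref{eq:distance} have very special singular
values.

\begin{lem}[Pairing lemma]\label{lem:pairs}
Let $R\in\SO(n)$ and $A\in\Skew(n)$. The singular values $s_1\geq\ldots\geq s_n$
of $M=R^T(\id+A)$ satisfy
\[
  s_{2j-1}=s_{2j}\geq1\quad\text{for }1\leq j\leq n/2,
  \qquad\text{and}\qquad s_n=1\quad\text{if $n$ is odd}.
\]
\end{lem}

\begin{proof}
Since $A$ is real and skew-symmetric, its eigenvalues form
$\lfloor n/2\rfloor$ pairs $\pm\mathrm{i}a_j$ with $a_j\geq0$, together with one
more zero if $n$ is odd. Hence $M^TM=\id-A^2$ has the eigenvalues $1+a_j^2$,
each taken twice, together with one more eigenvalue $1$ if $n$ is odd.
\end{proof}

It remains to bound the distance in terms of singular values.

\begin{lem}[von Neumann, Mirsky]\label{lem:mirsky}
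Let $M\in\R^{n\times n}$ have singular values $s_1\geq\ldots\geq s_n$. Then
\[
  \norm{D-M}^2\geq\sum_{i=1}^n(d_i-s_i)^2 .
\]
If $d_1>\ldots>d_n>0$, equality holds only for $M=\diag(s_1,\ldots,s_n)$.
\end{lem}

\begin{proof}
Write $M=U\diag(s_1,\ldots,s_n)V^T$ with $U,V\in\Orth(n)$, so that
$M_{ii}=\sum_js_jU_{ij}V_{ij}$. Fix $m\leq n$. The numbers
$t_j:=\frac12\sum_{i\leq m}(U_{ij}^2+V_{ij}^2)$ lie in $[0,1]$ and add up to
$m$. Therefore
\[
  \sum_{i\leq m}M_{ii}\leq\sum_{j=1}^ns_jt_j
  =ms_m+\sum_{j=1}^n(s_j-s_m)t_j
  \leq ms_m+\sum_{j\leq m}(s_j-s_m)=\sum_{j\leq m}s_j ,
\]
that is, $\delta_m:=\sum_{i\leq m}(s_i-M_{ii})\geq0$. Put $d_{n+1}:=0$. Using
$\norm{M}^2=\sum_is_i^2$ and summing by parts, we obtain
\[
  \norm{D-M}^2-\sum_{i=1}^n(d_i-s_i)^2
  =2\sum_{i=1}^nd_i(s_i-M_{ii})
  =2\sum_{m=1}^n(d_m-d_{m+1})\,\delta_m\geq0 .
\]
If the $d_i$ are distinct, equality forces all $\delta_m$ to vanish, so
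$M_{ii}=s_i$ for all $i$. The off-diagonal entries then vanish because
$\norm{M}^2=\sum_is_i^2$.
\end{proof}

\section{Global minimizers of the Cosserat shear-stretch energy}
\label{sec:global}

We can now solve Problem~\ref{prob:opt}.

\begin{theo}[Borisov, Fischle, Neff]\label{theo:main}
Assume $d_1>\ldots>d_n>0$. Let $k$ be the largest index with
$d_{2k-1}+d_{2k}>2$, and $k=0$ if there is none. Then $\rpolar(D)$ consists
exactly of the $2^k$ rotations~\eqref{eq:minimizers}, and $W^{\rm red}(D)$ is
given by~\eqref{eq:minimum}.
\end{theo}

\begin{proof}
For $1\leq j\leq n/2$ let $c_j:=\frac12(d_{2j-1}+d_{2j})$. These means decrease
strictly, and $c_j>1$ exactly when $j\leq k$. Put
\[
  \Sigma:=\diag(c_1,c_1,\ldots,c_k,c_k,1,\ldots,1)\in\R^{n\times n}.
\]
The right side of~\eqref{eq:minimum} is $\norm{D-\Sigma}^2$.

\medskip\noindent\textbf{Step 1 (Lower bound):}
Given $R\in\SO(n)$, let $A:=\skw(RD)$, and let $s_1\geq\ldots\geq s_n$ be the
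singular values of $M:=R^T(\id+A)$. We claim that
\begin{equation}\label{eq:chain}
  W(R\,;D)=\norm{D-M}^2\;\geq\;\sum_{i=1}^n(d_i-s_i)^2\;\geq\;\norm{D-\Sigma}^2 .
\end{equation}
The first two relations are Lemmas~\ref{lem:distance} and~\ref{lem:mirsky}. By
Lemma~\ref{lem:pairs}, the indices $2j-1$ and $2j$ together contribute
\[
  \tfrac12(d_{2j-1}-d_{2j})^2+2(s_{2j}-c_j)^2
\]
to the sum. On the range $s_{2j}\geq1$, this is least exactly at
$s_{2j}=\max\{c_j,1\}=\Sigma_{2j,2j}$. If $n$ is odd, the remaining index has
$s_n=1=\Sigma_{nn}$. This proves the last inequality, with equality only for
$\diag(s_1,\ldots,s_n)=\Sigma$.

\medskip\noindent\textbf{Step 2 (Attainment):}
Let $R$ be as in~\eqref{eq:minimizers}. Since $c_j\cos\alpha_j=1$, the matrix
$A:=R\Sigma-\id$ is skew-symmetric. For this $A$, Lemma~\ref{lem:distance} gives
$W(R\,;D)\leq\norm{D-\Sigma}^2$. Hence $R$ is a global minimizer,
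and~\eqref{eq:minimum} holds.

\medskip\noindent\textbf{Step 3 (Equality):}
Let $R$ be any global minimizer. Then both inequalities in~\eqref{eq:chain} are
equalities, so $M=\diag(s_1,\ldots,s_n)=\Sigma$. In other words,
$R\Sigma=\id+A$ with $A$ skew-symmetric. Consequently
\[
  R\Sigma^2R^T=(\id+A)(\id-A)=(\id-A)(\id+A)=\Sigma^2 .
\]
Thus $R$ commutes with $\Sigma^2$. As $c_1>\ldots>c_k>1$, it is block-diagonal,
with $k$ orthogonal blocks of size two followed by one of size $n-2k$. We read
off these blocks from $R=(\id+A)\Sigma^{-1}$. The block of size $n-2k$ is
orthogonal with all diagonal entries equal to one, so it is the identity. For
$j\leq k$, the $j$-th block is an orthogonal matrix of the form
\[
  \frac1{c_j}\begin{pmatrix}1&-a\\a&\phantom{-}1\end{pmatrix},
\]
so it is $G(\alpha_j)$ with $\cos\alpha_j=1/c_j$. Therefore $R$ has the
form~\eqref{eq:minimizers}. Since $0<1/c_j<1$, there are exactly two choices for
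each of these $k$ blocks.
\end{proof}

\begin{rem}[Repeated entries and reflections]\label{rem:repeated}
Steps 1 and 2 need only $d_1\geq\ldots\geq d_n>0$. Hence~\eqref{eq:minimum} also
holds when entries of $D$ coincide, and the rotations~\eqref{eq:minimizers}
remain optimal, although there may be others. Moreover, $\det R=1$ was never
used, so Theorem~\ref{theo:main} is equally true for the minimization over
$\Orth(n)$.
\end{rem}

\begin{exa}
For the matrix $D=\diag(4,2,1,\frac12,\frac14)$ considered in~\cite{BFN}, the
means are $c_1=3$ and $c_2=\frac34$. Thus $k=1$, $\cos\alpha_1=\frac13$,
$\Sigma=\diag(3,3,1,1,1)$ and
\[
  W^{\rm red}(D)=\norm{D-\Sigma}^2=1+1+0+\tfrac14+\tfrac9{16}=\tfrac{45}{16}.
\]
\end{exa}

\section{A supplement on local minimizers}
\label{sec:local}

It was asked in~\cite[Sec.~6]{BFN} whether all local minimizers of $W$ are
global. The answer is known to be positive for $n\leq3$~\cite{BCC}, and we know
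of no earlier answer for $n\geq4$. The distance formula settles this question as
well.

\begin{theo}
Let $d_1\geq\ldots\geq d_n>0$. Every local minimizer of $W(\,\cdot\,;D)$ on
$\SO(n)$ is a global minimizer.
\end{theo}

\begin{proof}
Let $R$ be a local minimizer, $A:=\skw(RD)$ and $M:=R^T(\id+A)$. We keep the
notation $s_i$, $c_j$ and $\Sigma$. By Remark~\ref{rem:repeated}, it suffices to
show that $\norm{D-M}=\norm{D-\Sigma}$. For all rotations $R'$ near $R$ and all
$A'\in\Skew(n)$, Lemma~\ref{lem:distance} gives
\begin{equation}\label{eq:local}
  \norm{D-R'^T(\id+A')}^2\geq\norm{D-M}^2+\norm{\skw(R'D)-A'}^2 .
\end{equation}

\noindent\textbf{Step 1 (Diagonal form):}
For rotations $U,V$ near $\id$, take $R'=V^TRU^T$ and $A'=V^TAV$. Then
$R'^T(\id+A')=UMV$, and~\eqref{eq:local} implies
\begin{equation}\label{eq:trace}
  \tr(DUMV)\leq\tr(DM).
\end{equation}
Differentiating in $U$ and in $V$ at $\id$ shows that $MD$ and $DM$ are
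symmetric. Hence $MD^2=DM^TD=D^2M$. As $D>0$, it follows that $DM=MD=DM^T$, so
$M$ is symmetric and commutes with $D$. Conjugating $R$ by an orthogonal matrix
that commutes with $D$ preserves $W$, and it conjugates $A$ and $M$ in the same
way. We may therefore assume that $M=\diag(m_1,\ldots,m_n)$, with $m_i\geq m_j$
whenever $i<j$ and $d_i=d_j$.

\medskip\noindent\textbf{Step 2 (Order and signs):}
Let $U$ be the rotation by a small angle $t$ in the coordinate plane $(i,j)$,
where $i<j$. Multiplying out gives
\[
  \tr(DUMU^{\pm1})=\tr(DM)-(d_i\pm d_j)(m_i\pm m_j)\sin^2t .
\]
By~\eqref{eq:trace} and the ordering chosen in Step 1, $m_i\geq|m_j|$ for all
$i<j$. In the notation of Lemma~\ref{lem:pairs}, $\det M=\prod_j(1+a_j^2)>0$.
Hence all $m_i$ are positive, and $M=\diag(s_1,\ldots,s_n)$.

\medskip\noindent\textbf{Step 3 (Values):}
Fix $j\leq n/2$, and put $p:=2j-1$, $q:=2j$ and $s:=s_p=s_q\geq1$. We show that
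$s=\max\{c_j,1\}$. From $M^2=\id-A^2$ we see that $s_i^2=1+\sum_rA_{ir}^2$ for
all $i$. We also see that $A$ commutes with $M^2$, so that $A_{ir}\neq0$ implies
$s_i=s_r$.

Suppose first that $s>1$. If $A_{pq}\neq0$, let $U=\id$. Otherwise
$A_{pr}\neq0$ for some $r\notin\{p,q\}$, and we let $U$ be the rotation by a
small nonzero angle in the plane $(q,r)$; note that $s_r=s_q$. In both cases $U$
commutes with $M$, and the matrices $R'=URU^T$ and $A'=UAU^T$ satisfy
$R'M=\id+A'$ and $A'_{pq}\neq0$. Now~\eqref{eq:local} forces
\[
  A'=\skw(R'D)=\skw\bigl((\id+A')M^{-1}D\bigr).
\]
The entry $(p,q)$ of this equation reads $A'_{pq}=A'_{pq}\,c_j/s$. Thus $s=c_j$.

Suppose next that $s=1$, so that rows and columns $p$ and $q$ of $A$ vanish.
Obtain $A'$ from $A$ by setting $A'_{qp}=-A'_{pq}=t$, and $M'$ from $M$ by
replacing $s_p$ and $s_q$ with $\sqrt{1+t^2}$. Then $\id-(A')^2=(M')^2$, so
$R':=(\id+A')(M')^{-1}$ is a rotation, and it tends to $R$ as $t\to0$.
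By~\eqref{eq:local}, $(\sqrt{1+t^2}-c_j)^2\geq(1-c_j)^2$ for small $t$. Thus
$c_j\leq1$.

Since also $s_n=1$ for odd $n$, we conclude that $M=\Sigma$.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

Minimizing~\eqref{eq:distance} over both variables shows that $W^{\rm red}(D)$
is the squared distance from $D$ to the set
\[
  \{Q(\id+A)\mid Q\in\SO(n),\ A\in\Skew(n)\},
\]
which is the union of the affine tangent spaces of $\SO(n)$. Grioli's theorem
computes the distance to the rotation group, and Theorem~\ref{theo:main}
computes the distance to the union of its tangent spaces.

Our argument concerns minimizers only. It does not replace the classification of
all critical points in~\cite{BFN}, or the normal form for matrices with
symmetric square proved there.

\end{document}
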